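\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\newcommand{\eps}{\epsilon}
\newcommand{\Oph}{\operatorname{Op}_\hbar}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ml}{\mathcal}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IE}{\mathbb{E}}

\begin{document}

\title[Equidistribution for the perturbed Schr\"odinger equation]{A short proof of equidistribution for the perturbed Schr\"odinger equation on hyperbolic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Eswarathasan and Rivi\`ere showed that, on a compact hyperbolic surface, a typical small potential makes the solutions of the semiclassical Schr\"odinger equation equidistribute in logarithmic time, for arbitrary initial data of a given energy. We give a short proof of their theorem. Structural stability and unique ergodicity of the horocycle flow are replaced by a linear differential equation in $\IR^4$, an integration in the perturbation parameter, and an induction on Fourier modes. The proof also removes one of their two upper bounds on the time.
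\end{abstract}

\keywords{Semiclassical measures, random perturbations, hyperbolic surfaces, Egorov theorem}

\maketitle

\section{Introduction}

Let $(M,g)$ be a closed connected surface of curvature $K\equiv-1$. Given $V_0,\ldots,V_J$ in $\ml{C}^\infty(M,\IR)$ and a small parameter $\eps\in\IR^{J+1}$, we consider the Schr\"odinger equation
\begin{equation}\label{e:schr}
i\hbar\,\partial_tu_\hbar^\eps=\hat P_\eps u_\hbar^\eps,\qquad u_\hbar^\eps(0)=\psi_\hbar,\qquad
\hat P_\eps:=-\frac{\hbar^2\Delta_g}{2}+\sum_{j=0}^J\eps_jV_j.
\end{equation}
Its classical counterpart is the Hamiltonian flow $G_\eps^t$ of $p_\eps(x,\xi):=\frac12\|\xi\|^2+\sum_j\eps_jV_j(x)$ on $T^*M$, so that $G_0^t$ is the geodesic flow. The initial data are unit vectors of $L^2(M)$ whose energy concentrates at $1/2$:
\begin{equation}\label{e:freq}
\forall\delta_0>0,\qquad\lim_{\hbar\to0}\left\|\mathbf{1}_{[1/2-\delta_0,1/2+\delta_0]}(\hat P_0)\psi_\hbar-\psi_\hbar\right\|_{L^2(M)}=0.
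\end{equation}
We observe the solutions through their Wigner distributions
$$\mu_\hbar^\eps(t)(a):=\left\la\Oph(a)u_\hbar^\eps(t),u_\hbar^\eps(t)\right\ra_{L^2(M)},\qquad a\in\ml{C}^\infty_c(T^*M),$$
where $\Oph$ is the usual semiclassical quantization (see appendix~\ref{a:pdo}). The question is whether, for large times, they approach the Liouville probability measure $L$ of the unit cotangent bundle $S^*M=\{p_0=1/2\}$.

\subsection{The unperturbed equation}

For $\eps=0$, equidistribution requires assumptions on the data. It holds for most eigenfunctions, by the quantum ergodicity theorem~\cite{Sh74,Ze87,CdV85}. It also holds at logarithmic times for Lagrangian states transverse to the stable foliation~\cite{Sch05}. It fails at such times for a coherent state centered on a closed geodesic.

\subsection{The perturbed equation}

Motivated by the ideas of Peres~\cite{Pe84} on the sensitivity of quantum motion to the Hamiltonian, Eswarathasan and Rivi\`ere~\cite{EsRi17} proved equidistribution for \emph{all} data satisfying~\eqref{e:freq} and for \emph{most} values of $\eps$. This is the theorem we reprove. Rivi\`ere~\cite{Ri16} then treated a single potential, with no average in $\eps$ or in time, for data in much thinner spectral windows. Both proofs rest on the strong structural stability theorem for Anosov flows, in the differentiable form of~\cite{dLLMM86}, and on the unique ergodicity of the horocycle flow~\cite{Fu73}. We do not know of any other proof. More recent works on random perturbations use potentials oscillating at small scales and address other questions, such as the local statistics of propagated Lagrangian states~\cite{InVo23} or spectral statistics~\cite{Moy26}.

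\section{Statement of the main result}

We take $M$ oriented, and we denote by $\xi^\perp$ the image of $\xi$ under the direct rotation of angle $\pi/2$. For $\rho\in S^*M$ and $f\in\ml{C}^\infty(M)$, write $G_0^t(\rho)=(x(t),\xi(t))$ and set
$$\ml{L}_\rho(f):=\frac12\int_0^{+\infty}g^*_{x(t)}\left(d_{x(t)}f,\xi^\perp(t)\right)e^{-t}dt.$$
By dominated convergence, this is a continuous function of $\rho$. The admissibility condition of~\cite{EsRi17} is
\begin{equation}\label{e:adm}
\forall\rho\in S^*M,\quad\exists\,0\le j\le J,\qquad\ml{L}_\rho(V_j)\neq0.
\end{equation}

\begin{theo}\label{t:main}
Assume~\eqref{e:adm}. Let $0<\nu<1/2$, let $\eps_\hbar\to0$ satisfy $\eps_\hbar\ge\hbar^\nu$ for small $\hbar$, and put $\tau_\hbar:=\log(1/\eps_\hbar)$. Let $(\psi_\hbar)_{\hbar>0}$ be normalized states satisfying~\eqref{e:freq}. Then there are sets $\ml{J}(\hbar)\subset(-\eps_\hbar,\eps_\hbar)^{J+1}$ with
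$$\lim_{\hbar\to0}\frac{\operatorname{Leb}(\ml{J}(\hbar))}{(2\eps_\hbar)^{J+1}}=1$$
such that, for all $1\le c_1\le c_2\le1/(2\nu)$ and all $a\in\ml{C}_c^\infty(T^*M)$,
\begin{equation}\label{e:main}
\lim_{\hbar\to0}\ \sup_{\eps\in\ml{J}(\hbar)}\left|\int_{c_1}^{c_2}\mu_\hbar^\eps(t\tau_\hbar)(a)\,dt-(c_2-c_1)\int_{S^*M}a\,dL\right|=0.
\end{equation}
\end{theo}

The main result of~\cite{EsRi17}, Theorem~2.3 there, is this statement for $c_2\le\min\{3/2,1/(2\nu)\}$. The bound $3/2$ is thus unnecessary. In particular, for $\eps_\hbar=\hbar^\nu$ one reaches the Ehrenfest time $|\log\hbar|/2$ whatever the value of $\nu$.

\begin{rema}
Orientability is not a restriction. Condition~\eqref{e:adm} does not depend on the sign of $\xi^\perp$, chosen continuously along each geodesic. Lifting the potentials, the renormalized data and the observable to the orientation cover changes $\mu_\hbar^\eps(t)(a)$ by $\ml{O}(\hbar)$, uniformly in $t$ and $\eps$.
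\end{rema}

\subsection{Outline of the proof}

The general scheme is that of~\cite{EsRi17}. One averages over $\eps\in(-b,b)^{J+1}$ with $b=\eps_\hbar$, passes to the classical flow by the Egorov theorem, and returns to individual values of $\eps$ by ergodicity. The heart of the matter is the distribution of $G_\eps^T(\rho)$ for fixed $\rho$ and random $\eps$.

In~\cite{EsRi17}, this point is approximated by a point of one fixed unstable horocycle. This requires conjugating $G_\eps^t$ to the geodesic flow, differentiating the conjugacy in a Banach manifold of maps, and approximating its inverse by means of H\"older estimates. The resulting error is $b^{1+\gamma}e^T$ with $\gamma<1/2$, which is the origin of the bound $3/2$.

We never locate the point $G_\eps^T(\rho)$, and only compute its derivative in $\eps$. If $X^u$ denotes the unstable vector field, the linearized equation of motion gives, for $\rho\in S^*M$ and $1\ll T\ll1/b$,
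$$e^{-T}\partial_{\eps_j}\left(a\circ G_\eps^T(\rho)\right)=-\ml{L}_\rho(V_j)\,(X^ua)\circ G_\eps^T(\rho)+o(1).$$
The left hand side has mean $\ml{O}(b^{-1}e^{-T})$ in $\eps_j$. Hence the limits of the averaged Wigner distributions vanish on all functions $X^ua$. Because of the average in time, they are also invariant under the geodesic flow. These two properties characterize $L$ for an elementary reason.

Both steps have precedents in other settings. Comparing derivatives in the parameter with derivatives in phase space, under a transversality condition, is classical in one dimensional dynamics; see for instance~\cite{Sc11}. Showing that limits of expanded curves are invariant under a unipotent flow, and then classifying them, is the method of Shah~\cite{Sh09} in homogeneous dynamics.

No result of~\cite{EsRi17,Ri16} is used. Besides basic Riemannian geometry, the proof of Theorem~\ref{t:main} takes for granted only the ergodicity of $L$ under the geodesic flow~\cite{Ho36} and four standard rules of pseudodifferential calculus, stated in paragraph~\ref{ss:rules}.

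\subsection{Organization of the article}

Section~\ref{s:geom} sets up a frame of vector fields and characterizes $L$. Section~\ref{s:average} reduces Theorem~\ref{t:main} to an estimate on the classical flow, which is established in section~\ref{s:dyn}. Appendix~\ref{a:pdo} contains the semiclassical tools, including a proof of the Egorov theorem that we need.

\section{Geometric preliminaries}\label{s:geom}

\subsection{Vector fields on $S^*M$}

Let $X$ be the geodesic vector field, $R$ the generator of the direct rotations of the fibers, and $W$ the horizontal lift of $\xi^\perp$. These fields preserve $L$. In curvature $-1$, the structure equations~\cite{GuKa80} read
\begin{equation}\label{e:struct}
[R,X]=W,\qquad[R,W]=-X,\qquad[X,W]=-R.
\end{equation}
For a function $f$ on $M$, seen as a function on $S^*M$,
\begin{equation}\label{e:base}
Rf=0,\qquad Xf=g^*(df,\xi),\qquad Wf=g^*(df,\xi^\perp),\qquad(X^2+W^2)f=\Delta_gf.
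\end{equation}
The unstable and stable fields are $X^u:=W+R$ and $X^s:=W-R$. By~\eqref{e:struct}, they satisfy $[X^u,X]=X^u$ and $[X^s,X]=-X^s$.

\subsection{The Hamiltonian vector field}

Using $r:=\|\xi\|$, we identify $T^*M\setminus0$ with $(0,+\infty)\times S^*M$, and we let the fields above act on the second factor. We write $N_\delta:=\{|r-1|\le\delta\}$. By Newton's equation $\nabla_t\xi=-\sum_j\eps_jdV_j$, the generator of $G_\eps^t$ is
\begin{equation}\label{e:field}
H_\eps=rX+\sum_{j=0}^J\eps_jY_j,\qquad Y_j:=-(XV_j)\,\partial_r-\frac{WV_j}{2r}\,(X^u-X^s).
\end{equation}
Conservation of $p_\eps$ gives
\begin{equation}\label{e:energy}
r(G_\eps^t(\rho))=r(\rho)+\ml{O}(|\eps|),\qquad\text{uniformly for }t\in\IR\text{ and }\rho\in N_{1/2}.
\end{equation}
We identify tangent vectors with their coordinates in the frame
$$(E_1,E_2,E_3,E_4):=(X^u,X^s,X,\partial_r),$$
and we use the Euclidean norm of $\IR^4$. Let $A_\eps(\rho)$ be the matrix whose $l$-th column is $[E_l,H_\eps](\rho)$. It is smooth in $\rho$ and affine in $\eps$, and on $N_{3/4}$ we have
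\begin{equation}\label{e:matrix}
A_\eps=A_0(r)+\ml{O}(|\eps|),\qquad
A_0(r)=\begin{pmatrix}r&0&0&0\\0&-r&0&0\\0&0&0&1\\0&0&0&0\end{pmatrix}.
\end{equation}

\subsection{A characterization of the Liouville measure}

The next lemma is a well known weak form of Furstenberg's theorem~\cite{Fu73}. We prove it with the raising and lowering operators of~\cite{GuKa80}. The same recursion appears in the study of Ruelle resonances in~\cite{GHW18}.

\begin{lemm}\label{l:liouville}
Let $m$ be a probability measure on $S^*M$ such that $m(Xa)=m(X^ua)=0$ for all $a\in\ml{C}^\infty(S^*M)$. Then $m=L$.
\end{lemm}

\begin{proof}
The measure $m':=m-L$ satisfies the same two identities, and $m'(1)=0$. By Fourier expansion in the fibers, it is enough to show that $m'$ vanishes on each space $\Omega_k:=\{a\in\ml{C}^\infty(S^*M):Ra=ika\}$, $k\in\mathbb{Z}$.

If $f\in\Omega_0=\ml{C}^\infty(M)$, then $RWf=-Xf$, so $\Delta_gf=X(Xf+f)+X^u(Wf)$ and $m'(\Delta_gf)=0$. Every smooth function on $M$ is the sum of a constant and a Laplacian, so $m'$ vanishes on $\Omega_0$.

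If $a\in\Omega_{\pm k}$ with $k\ge1$, then $(W\mp iX)a\in\Omega_{\pm(k-1)}$ by~\eqref{e:struct}, and
$$\pm ik\,m'(a)=m'(Ra)=-m'(Wa)=-m'\big((W\mp iX)a\big).$$
We conclude by induction on $k$.
\end{proof}

\section{Averaging over the parameter}\label{s:average}

We write $Q_b:=(-b,b)^{J+1}$, and $\IE_b$ stands for the mean over $\eps\in Q_b$ for the normalized Lebesgue measure. Given $1<c_1<c_2<1/(2\nu)$, we choose $0<\delta\le1/4$ so small that
\begin{equation}\label{e:delta}
(1-2\delta)c_1>1\qquad\text{and}\qquad\kappa:=(1+3\delta)c_2\nu<\frac12.
\end{equation}
The main statement of this section is that averaging over $\eps$ creates invariance under $X^u$.

\begin{theo}\label{t:average}
Let $(V_j)$ and $\eps_\hbar$ be as in Theorem~\ref{t:main}, and let $a$ be smooth and supported in $N_\delta$. For any normalized initial data, and uniformly for $t\in[c_1,c_2]$,
$$\lim_{\hbar\to0}\IE_{\eps_\hbar}\big[\mu_\hbar^\eps(t\tau_\hbar)(X^ua)\big]=0.$$
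\end{theo}

\subsection{From Theorem~\ref{t:average} to Theorem~\ref{t:main}}

The labels (P1)--(P4) refer to the rules of paragraph~\ref{ss:rules}. With $c_1,c_2$ as above, set
$$m_\hbar^\eps:=\frac1{c_2-c_1}\int_{c_1}^{c_2}\mu_\hbar^\eps(t\tau_\hbar)\,dt.$$
For $B\subset Q_{\eps_\hbar}$ of positive measure, let $m_\hbar^B$ be the mean of $m_\hbar^\eps$ over $\eps\in B$.

\subsubsection{Limit measures}

We claim that \emph{any sequence $m_{\hbar_n}^{B_n}$ with $\hbar_n\to0$ has a subsequence converging, on every test function, to a $G_0^t$-invariant probability measure $m$ on $S^*M$.}

By (P1) and a diagonal argument, a subsequence converges to a linear form $m$ with $|m(a)|\le C\|a\|_\infty$. By (P3), $m$ is a nonnegative measure.

Let $\chi\in\ml{C}_c^\infty(\IR)$. Duhamel's formula gives $\|e^{is\hat P_\eps}-e^{is\hat P_0}\|\le C|s||\eps|$, so $\|\chi(\hat P_\eps)-\chi(\hat P_0)\|=\ml{O}(|\eps|)$ by Fourier inversion. As $\chi(\hat P_\eps)$ commutes with the evolution~\eqref{e:schr}, (P4) yields, uniformly in $T\in\IR$,
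\begin{equation}\label{e:qenergy}
\mu_\hbar^\eps(T)(\chi\circ p_0)=\la\chi(\hat P_0)\psi_\hbar,\psi_\hbar\ra+\ml{O}(\hbar+|\eps|).
\end{equation}
By~\eqref{e:freq}, we get $m(\chi\circ p_0)=\chi(1/2)$ for every $\chi$. So $m$ is a probability measure carried by $S^*M$.

Finally, (P2) gives $\frac{d}{dT}\mu_\hbar^\eps(T)(a)=\mu_\hbar^\eps(T)(H_0a)+\ml{O}(\hbar+|\eps|)$. Averaging over $T\in[c_1\tau_\hbar,c_2\tau_\hbar]$, we find $m_\hbar^\eps(H_0a)=\ml{O}(\tau_\hbar^{-1}+\hbar+|\eps|)$. Since $H_0=X$ on $S^*M$, this shows that $m(Xa)=0$ and proves the claim.

\smallskip

When $B_n$ is the whole box, Theorem~\ref{t:average} gives in addition $m(X^ua)=0$ for all $a\in\ml{C}^\infty(S^*M)$, because any such $a$ has a smooth extension supported in $N_\delta$. Lemma~\ref{l:liouville} then identifies $m$ with $L$. Therefore
\begin{equation}\label{e:mean}
\forall a\in\ml{C}_c^\infty(T^*M),\qquad\lim_{\hbar\to0}\IE_{\eps_\hbar}[m_\hbar^\eps(a)]=L(a).
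\end{equation}

\subsubsection{Convergence in probability}

Fix $a$ and $\eta>0$. Suppose that, along a sequence $\hbar_n\to0$, the sets
$$B_n:=\left\{\eps\in Q_{\eps_{\hbar_n}}:\operatorname{Re}\big(m_{\hbar_n}^\eps(a)-L(a)\big)\ge\eta\right\}$$
fill a proportion at least $\theta>0$ of the box. Let $m$ be a limit point of $m_{\hbar_n}^{B_n}$. By (P3) and~\eqref{e:mean}, we have $\theta\,m(f)\le L(f)$ for every test function $f\ge0$. Thus $m$ is an invariant probability measure which is absolutely continuous with respect to $L$. Ergodicity forces $m=L$, which contradicts $\operatorname{Re}(m(a)-L(a))\ge\eta$. Applying this to $\pm a$ and $\pm ia$, we see that $m_\hbar^\eps(a)\to L(a)$ in probability.

\subsubsection{Construction of $\ml{J}(\hbar)$}

Enumerate the triples $(a,c_1,c_2)$ in which $1<c_1<c_2<1/(2\nu)$ with $c_1,c_2$ rational, and $a$ belongs to a fixed countable subset of $\ml{C}_c^\infty(T^*M)$ which is dense for the uniform norm. Let $d_{k,\hbar}(\eps)$ be the absolute value in~\eqref{e:main} for the $k$-th triple, and set
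$$F_\hbar:=\sum_{k\ge1}2^{-k}\min\{1,d_{k,\hbar}\},\qquad\eta_\hbar:=\IE_{\eps_\hbar}[F_\hbar],\qquad\ml{J}(\hbar):=\{\eps\in Q_{\eps_\hbar}:F_\hbar(\eps)\le\sqrt{\eta_\hbar}\}.$$
The previous step gives $\eta_\hbar\to0$. By Markov's inequality, $\ml{J}(\hbar)$ fills a proportion at least $1-\sqrt{\eta_\hbar}$ of the box. By construction,~\eqref{e:main} holds for each triple in the list. By (P1), it extends to all $a\in\ml{C}_c^\infty(T^*M)$ and all $1\le c_1\le c_2\le1/(2\nu)$. This proves Theorem~\ref{t:main}.\qed

\subsection{Reduction of Theorem~\ref{t:average} to classical dynamics}

The classical input is the following estimate, proved in section~\ref{s:dyn}.

\begin{prop}\label{p:dyn}
Assume~\eqref{e:adm} and let $a\in\ml{C}_c^\infty(T^*M\setminus0)$. As $T\to+\infty$ and $bT\to0$, one has, uniformly for $\rho\in N_{1/2}$,
$$\left|\IE_b\big[(X^ua)\circ G_\eps^T(\rho)\big]\right|\le\frac{C\|a\|_\infty}{b\,e^{r(\rho)T}}+o(1).$$
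\end{prop}

\begin{proof}[Proof of Theorem~\ref{t:average}]
Take $b=\eps_\hbar$ and $T=t\tau_\hbar$, and let $\bar a:=\IE_b[(X^ua)\circ G_\eps^T]$. By the Egorov theorem (Lemma~\ref{l:egorov}), $\bar a$ is supported in $N_{2\delta}$, it is bounded in the symbol class $S_\kappa$, and
$$\IE_b\big[\mu_\hbar^\eps(T)(X^ua)\big]=\la\Oph(\bar a)\psi_\hbar,\psi_\hbar\ra+o(1).$$
We have $T\to+\infty$ and $bT\to0$. On $N_{2\delta}$, we also have $be^{rT}\ge\eps_\hbar^{1-(1-2\delta)c_1}\to+\infty$ by~\eqref{e:delta}. Proposition~\ref{p:dyn} gives $\|\bar a\|_\infty\to0$, and then $\|\Oph(\bar a)\|\to0$ by (P1). All these estimates are uniform for $t\in[c_1,c_2]$.
\end{proof}

\section{Differentiating the flow in the parameter}\label{s:dyn}

\subsection{The linearized equation}

For $\rho=(x,\xi)\in N_{1/2}$ and $r=\|\xi\|$, define
$$\ell_j(\rho):=-r^{-2}\ml{L}_{(x,\xi/r)}(V_j).$$

\begin{lemm}\label{l:derivative}
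As $T\to+\infty$ and $bT\to0$, one has, uniformly for $\rho\in N_{1/2}$ and $\eps\in Q_b$,
$$e^{-r(\rho)T}\,\partial_{\eps_j}G_\eps^T(\rho)=\ell_j(\rho)\,X^u\big(G_\eps^T(\rho)\big)+o(1).$$
\end{lemm}

\begin{proof}
Write $r=r(\rho)$ and $\rho_t=G_\eps^t(\rho)$. For small $b$, this orbit stays in $N_{3/4}$ by~\eqref{e:energy}. Let $y(t)\in\IR^4$ be the coordinates of $\partial_{\eps_j}\rho_t$. For any smooth function $f$, the identity $\partial_t\partial_{\eps_j}f(\rho_t)=\partial_{\eps_j}\partial_tf(\rho_t)$ reads
$$\sum_l\left(\dot y_l\,E_lf+y_l\,H_\eps E_lf\right)=Y_jf+\sum_ly_l\,E_lH_\eps f\qquad\text{at }\rho_t.$$
In other words, $\dot y=A_\eps(\rho_t)y+Y_j(\rho_t)$, with $y(0)=0$. By~\eqref{e:energy} and~\eqref{e:matrix}, $A_\eps(\rho_t)$ stays within $\ml{O}(b)$ of the \emph{constant} matrix $A_0(r)$ for all times. Hence $z(t):=e^{-rt}y(t)$ satisfies
\begin{equation}\label{e:ode}
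\dot z=(A_0(r)-r)z+e^{-rt}Y_j(\rho_t)+\ml{O}(b|z|),\qquad z(0)=0.
\end{equation}
As $r\ge1/2$, we have $\la A_0(r)z,z\ra=rz_1^2-rz_2^2+z_3z_4\le r|z|^2$. Therefore
$$\frac d{dt}(1+|z|^2)\le C(b+e^{-t/2})(1+|z|^2).$$
Once $bT\le1$, it follows that $z$ is uniformly bounded on $[0,T]$, and the remainder in~\eqref{e:ode} is $\ml{O}(b)$.

The matrix $e^{t(A_0(r)-r)}$ is block diagonal. Its first block is the number $1$. Its second block, acting on $(z_2,z_3,z_4)$, has norm at most $(1+t)e^{-rt}\le Ce^{-t/4}$. Duhamel's formula and~\eqref{e:field} thus show that $z_2(T)$, $z_3(T)$ and $z_4(T)$ are $\ml{O}(b+e^{-T/4})$, and that
$$z_1(T)=-\int_0^Te^{-rt}\,\frac{(WV_j)(\rho_t)}{2r(\rho_t)}\,dt+\ml{O}(bT).$$
The integrand is $\ml{O}(e^{-t/2})$. Moreover, $\rho_t\to G_0^t(\rho)$ as $b\to0$, uniformly in $\rho$ and $\eps$ on bounded time intervals. So $z_1(T)$ converges uniformly to
$$-\frac1{2r}\int_0^{+\infty}e^{-rt}(WV_j)(G_0^t(\rho))\,dt.$$
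Since $G_0^t$ is the flow of $rX$, the substitution $s=rt$ and~\eqref{e:base} show that this limit is $\ell_j(\rho)$.
\end{proof}

\subsection{Proof of Proposition~\ref{p:dyn}}

By~\eqref{e:adm}, continuity and compactness, there is $c>0$ such that $\max_j|\ell_j|\ge c$ on $N_{1/2}$. Given $\rho$, choose $j$ with $|\ell_j(\rho)|\ge c$. Lemma~\ref{l:derivative} and the chain rule give
$$\ell_j(\rho)\,(X^ua)\circ G_\eps^T(\rho)=e^{-r(\rho)T}\,\partial_{\eps_j}\left(a\circ G_\eps^T(\rho)\right)+o(1).$$
Neither $\ell_j(\rho)$ nor $r(\rho)$ depends on $\eps$. The mean of $\partial_{\eps_j}(a\circ G_\eps^T(\rho))$ over $\eps_j\in(-b,b)$ is at most $\|a\|_\infty/b$ in modulus, by the fundamental theorem of calculus. Averaging over the remaining parameters gives the proposition with $C=1/c$.\qed

\subsection{A complement on fixed times}

Although Theorem~\ref{t:main} does not need them, the same estimates give averaged results at a fixed time if one admits Furstenberg's theorem~\cite{Fu73}. That theorem says that, for $a\in\ml{C}^\infty(S^*M)$, the averages $\frac1\sigma\int_0^\sigma a\circ e^{sX^u}ds$ tend uniformly to $L(a)$ as $\sigma\to+\infty$. Since
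$$a-\frac1\sigma\int_0^\sigma a\circ e^{sX^u}ds=X^u\int_0^\sigma\left(\frac s\sigma-1\right)a\circ e^{sX^u}ds,$$
the function $a-L(a)$ is a uniform limit of functions $X^uf$ with $f$ smooth. Extend all these functions independently of $r$, and note that $X^u$ commutes with cutoffs in $r$. Proposition~\ref{p:dyn} then gives, uniformly for $\rho\in N_{1/2}$,
$$\IE_b\big[a\circ G_\eps^T(\rho)\big]\longrightarrow L(a)\qquad\text{as }T\to+\infty,\quad bT\to0,\quad be^{r(\rho)T}\to+\infty.$$
Likewise, if $\chi\circ p_0$ is supported in $N_\delta$, then Theorem~\ref{t:average}, (P1) and~\eqref{e:qenergy} give, uniformly for $t\in[c_1,c_2]$,
$$\IE_{\eps_\hbar}\big[\mu_\hbar^\eps(t\tau_\hbar)(a\,\chi\circ p_0)\big]=L(a)\,\la\chi(\hat P_0)\psi_\hbar,\psi_\hbar\ra+o(1).$$
These statements correspond to Corollary~6.3 and Theorem~4.1 of~\cite{EsRi17}. The classical one now holds up to times $o(1/b)$, instead of $\frac32|\log b|$.

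\appendix

\section{Semiclassical tools}\label{a:pdo}

\subsection{Rules of calculus}\label{ss:rules}

The quantization $\Oph$ is built from the Weyl quantization in charts and a partition of unity. For $0\le\kappa<1/2$, a family of functions on $T^*M$ is \emph{bounded in $S_\kappa$} if it is supported in a fixed compact set and satisfies $\|a\|_{\ml{C}^k}\le C_k\hbar^{-\kappa k}$ for every $k$. For the following facts, see~\cite[Chapters~4 and~14]{Zw12}, and also~\cite[Section~3.1]{DyGu14} for these classes on manifolds. Norms and remainders refer to operators on $L^2(M)$.

Uniformly over bounded families in $S_\kappa$:
\begin{itemize}
\item[(P1)] $\|\Oph(a)\|\le C\|a\|_\infty+\ml{O}(\hbar^{1/2-\kappa})$, where $C$ depends only on the quantization (Calder\'on--Vaillancourt theorem).
\item[(P2)] $\frac i\hbar[\hat P_\eps,\Oph(a)]=\Oph(H_\eps a)+\ml{O}(\hbar^{1-2\kappa})$, uniformly for $|\eps|\le1$ (commutator formula).
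\end{itemize}
For $a\in\ml{C}_c^\infty(T^*M)$ and $\chi\in\ml{C}_c^\infty(\IR)$ independent of $\hbar$:
\begin{itemize}
\item[(P3)] If $a\ge0$, then $\Oph(a)$ is a nonnegative operator up to $\ml{O}(\hbar)$ (G\aa rding inequality).
\item[(P4)] $\chi(\hat P_0)=\Oph(\chi\circ p_0)+\ml{O}(\hbar)$ (functional calculus).
\end{itemize}
In (P2), only the factor $a$ loses powers of $\hbar$ under differentiation, so the second order remainder in the composition formula is $\ml{O}(\hbar^{2-2\kappa})$. Uniformity in $\eps$ is automatic, because $\hat P_\eps$ and $H_\eps$ are affine in $\eps$.

\subsection{The Egorov theorem}

Results of the following type are standard~\cite{BoRo02,AnNo07,DyGu14}, and a version uniform in $\eps$ is given in~\cite[Appendix~A]{EsRi17}. The matrix~\eqref{e:matrix} makes the usual proof short enough to be included.

\begin{lemm}\label{l:egorov}
Let $c_2$, $\delta$ and $\kappa$ be as in~\eqref{e:delta}, and let $a$ be smooth and supported in $N_\delta$. For small $\hbar$, $\eps\in Q_{\eps_\hbar}$ and $0\le T\le c_2\tau_\hbar$, the functions $a_T:=a\circ G_\eps^T$ are supported in $N_{2\delta}$ and form a bounded family in $S_\kappa$. Moreover, uniformly in $\eps$ and $T$,
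$$e^{iT\hat P_\eps/\hbar}\Oph(a)e^{-iT\hat P_\eps/\hbar}=\Oph(a_T)+\ml{O}(\hbar^{1-2\kappa}|\log\hbar|).$$
\end{lemm}

\begin{proof}
The claim on supports follows from~\eqref{e:energy}. Since $\|A_0(r)\|=\max\{r,1\}$, we have $\|A_\eps\|\le\Lambda:=1+3\delta$ on $N_{2\delta}$ for small $\hbar$.

Let $D:=\partial_t-H_\eps$, which is the derivative along the curves $t\mapsto(t,G_\eps^{-t}(\rho))$. Then $Da_t=0$ and $[D,E_l]=\sum_n(A_\eps)_{nl}E_n$. Consider the tensor $w_k:=(E_{l_1}\cdots E_{l_k}a_t)\in(\IC^4)^{\otimes k}$, and commute $D$ through the $k$ fields. We obtain $k$ terms in which the transpose of $A_\eps$ acts on one factor of $w_k$. In all other terms, at least one field differentiates $A_\eps$, so that fewer than $k$ fields act on $a_t$. Thus
$$|Dw_k|\le k\Lambda|w_k|+C_k\sum_{n<k}|w_n|.$$
Gronwall's lemma and induction on $k$ give $|w_k|\le C_k'e^{k\Lambda t}$ for $t\ge0$. For $t\le c_2\tau_\hbar$ we have $e^{\Lambda t}\le\eps_\hbar^{-\Lambda c_2}\le\hbar^{-\kappa}$, which proves the bound in $S_\kappa$.

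By (P2), the derivative in $t\in[0,T]$ of $e^{it\hat P_\eps/\hbar}\Oph(a_{T-t})e^{-it\hat P_\eps/\hbar}$ is $\ml{O}(\hbar^{1-2\kappa})$. Integrating from $0$ to $T\le|\log\hbar|/2$ completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AnNo07} N.~Anantharaman, S.~Nonnenmacher, \emph{Half-delocalization of eigenfunctions for the Laplacian on an Anosov manifold}, Ann. Inst. Fourier \textbf{57} (2007), 2465--2523.

\bibitem{BoRo02} A.~Bouzouina, D.~Robert, \emph{Uniform semiclassical estimates for the propagation of quantum observables}, Duke Math. J. \textbf{111} (2002), 223--252.

\bibitem{CdV85} Y.~Colin de Verdi\`ere, \emph{Ergodicit\'e et fonctions propres du laplacien}, Comm. Math. Phys. \textbf{102} (1985), 497--502.

\bibitem{DyGu14} S.~Dyatlov, C.~Guillarmou, \emph{Microlocal limits of plane waves and Eisenstein functions}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{47} (2014), 371--448.

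\bibitem{EsRi17} S.~Eswarathasan, G.~Rivi\`ere, \emph{Perturbation of the semiclassical Schr\"odinger equation on negatively curved surfaces}, J. Inst. Math. Jussieu \textbf{16} (2017), 787--835. Statement numbers refer to the multi-parameter version of arXiv:1405.3231.

\bibitem{Fu73} H.~Furstenberg, \emph{The unique ergodicity of the horocycle flow}, in Recent advances in topological dynamics, Lecture Notes in Math. \textbf{318}, Springer (1973), 95--115.

\bibitem{GHW18} C.~Guillarmou, J.~Hilgert, T.~Weich, \emph{Classical and quantum resonances for hyperbolic surfaces}, Math. Ann. \textbf{370} (2018), 1231--1275.

\bibitem{GuKa80} V.~Guillemin, D.~Kazhdan, \emph{Some inverse spectral results for negatively curved 2-manifolds}, Topology \textbf{19} (1980), 301--312.

\bibitem{Ho36} E.~Hopf, \emph{Fuchsian groups and ergodic theory}, Trans. Amer. Math. Soc. \textbf{39} (1936), 299--314.

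\bibitem{InVo23} M.~Ingremeau, M.~Vogel, \emph{Emergence of Gaussian fields in noisy quantum chaotic dynamics}, preprint (2023).

\bibitem{dLLMM86} R.~de la Llave, J.~M.~Marco, R.~Moriy\'on, \emph{Canonical perturbation theory of Anosov systems and regularity results for the Livsic cohomology equation}, Ann. of Math. \textbf{123} (1986), 537--611.

\bibitem{Moy26} J.~Moy, \emph{Smooth spectral statistics of random perturbations of Schr\"odinger operators near Anosov energy levels}, arXiv:2610.09869 (2026).

\bibitem{Pe84} A.~Peres, \emph{Stability of quantum motion in chaotic and regular systems}, Phys. Rev. A \textbf{30} (1984), 1610--1615.

\bibitem{Ri16} G.~Rivi\`ere, \emph{Long-time dynamics of the perturbed Schr\"odinger equation on negatively curved surfaces}, Ann. Henri Poincar\'e \textbf{17} (2016), 1955--1999.

\bibitem{Sc11} D.~Schnellmann, \emph{Typical points for one-parameter families of piecewise expanding maps of the interval}, Discrete Contin. Dyn. Syst. \textbf{31} (2011), 877--911.

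\bibitem{Sch05} R.~Schubert, \emph{Semiclassical behaviour of expectation values in time evolved Lagrangian states for large times}, Comm. Math. Phys. \textbf{256} (2005), 239--254.

\bibitem{Sh09} N.~A.~Shah, \emph{Limiting distributions of curves under geodesic flow on hyperbolic manifolds}, Duke Math. J. \textbf{148} (2009), 251--279.

\bibitem{Sh74} A.~Shnirelman, \emph{Ergodic properties of eigenfunctions}, Uspekhi Mat. Nauk \textbf{29} (1974), 181--182.

\bibitem{Ze87} S.~Zelditch, \emph{Uniform distribution of eigenfunctions on compact hyperbolic surfaces}, Duke Math. J. \textbf{55} (1987), 919--941.

\bibitem{Zw12} M.~Zworski, \emph{Semiclassical analysis}, Graduate Studies in Mathematics \textbf{138}, Amer. Math. Soc. (2012).

\end{thebibliography}

\end{document}
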